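\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\ind}{\operatorname{ind}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof for the inducibility of rainbow graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be a rainbow graph on $k$ vertices. Cairncross, Mizgerd, and Mubayi showed that $R$ has inducibility $k!/(k^k-k)$ if it is a clique with $k\ge 11$, or if it is connected with minimum degree at least $C\log k$. We prove both statements by one short induction, which covers cliques with $k\ge 10$ and minimum degree $4\log_2(2k)$. A single weighted application of the AMGM inequality replaces their structural analysis of an extremal coloring. One further estimate extends the result to all cliques with $k\ge 6$, which leaves only the case $k=4$ undecided.
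\end{abstract}

\section{Introduction}

Let $F$ be a graph on $k\ge 2$ vertices. For a graph $G$, let $I(F,G)$ count the vertex sets of $G$ that induce a copy of $F$, and let $I(F,n)$ be the largest value of $I(F,G)$ when $G$ has $n$ vertices. By averaging, $I(F,n)/\binom nk$ is nonincreasing for $n\ge k$. Its limit $\ind(F)$ is the \emph{inducibility} of $F$.

Pippenger and Golumbic~\cite{PG} introduced this parameter together with the following construction. Split $n$ vertices into $k$ parts as equally as possible, join the parts according to $F$, and repeat inside every part that has at least $k$ vertices. The result is an \emph{iterated balanced blow-up} of $F$. Round $s$ creates at least $k^{s-1}\lfloor n/k^s\rfloor^k$ copies of $F$, and $\sum_{s\ge1}k^{s-1-sk}=1/(k^k-k)$. So the construction has at least $(1-o(1))n^k/(k^k-k)$ copies, and
\begin{equation}\label{eqn:lower}
\ind(F)\ge \frac{k!}{k^k-k}.
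\end{equation}

\begin{definition}[\cite{CMM}]
We call $F$ a \emph{fractalizer} if the density of $F$ in its iterated balanced blow-ups tends to $\ind(F)$.
\end{definition}

Any graph with equality in (\ref{eqn:lower}) is therefore a fractalizer. Equality is known for $C_5$ by work of Balogh, Hu, Lidick\'y, and Pfender~\cite{BHLP}, and for almost all graphs by work of Fox, Huang, and Lee~\cite{FHL} (see also Yuster~\cite{Y}). Kiem and Wei~\cite{KW} recently proved it for large Paley graphs of prime order.

The same definitions apply to edge-colored graphs and tournaments, where a copy must preserve colors, non-edges, and orientations. Such a structure is \emph{rainbow} if its edges have pairwise distinct colors. Mubayi and Razborov~\cite{MR} proved equality in (\ref{eqn:lower}) for rainbow tournaments with $k\ge4$. Without orientations, equality fails for the rainbow triangle, whose inducibility is $2/5$~\cite{B}. Answering a question of Huang about larger cliques, Cairncross, Mizgerd, and Mubayi proved the following two results.

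\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{CMM}}]\label{thm:CMM}
There is an absolute constant $C$ with the following property. Let $R$ be a rainbow graph on $k$ vertices that is either a clique with $k\ge 11$, or connected with minimum degree at least $C\log k$. Then $R$ is a fractalizer and $\ind(R)=k!/(k^k-k)$.
\end{theorem}

Our main purpose is to give one short proof of both cases, in the form below.

\begin{theorem}\label{thm:main1}
Let $R$ be a rainbow graph on $k$ vertices such that
\begin{itemize}
\item[\rm (a)] $R$ is a clique and $k\ge 10$, or
\item[\rm (b)] $R$ is connected and has minimum degree at least $4\log_2(2k)$.
\end{itemize}
Then, for every $n$,
\[ I(R,n)\le \frac{n^k-n}{k^k-k}. \]
In particular, $R$ is a fractalizer and $\ind(R)=k!/(k^k-k)$.
\end{theorem}

Two comments on Theorem~\ref{thm:main1} are in order.
\begin{itemize}
\item It contains Theorem~\ref{thm:CMM} with $C=12$, since $4\log_2(2k)\le 12\ln k$ for $k\ge2$.
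\item The bound for finite $n$ is equivalent to the asymptotic one, by a standard blow-up argument (see~\cite{MR}). We work with it because it can be proved by induction with no error terms.
\end{itemize}

The outer layer of our proof is due to Mubayi and Razborov~\cite{MR} and is also used in~\cite{CMM}. Each vertex $x$ is assigned the role in $R$ that the most edges at $x$ can serve, and the copies gained from wrongly colored pairs are compared with the copies lost. The counts in Section~\ref{sec:counting} come from these two papers.

The difficulty is to show that few copies use $x$ in another role. In a tournament, an edge at $x$ serves only one role, so any other role has at most half of the vertices available. In a graph this fails, because an edge serves two roles and a non-edge may serve all of them. In~\cite{CMM} this is handled by symmetrizing an extremal coloring and then bounding, in turn, its color degrees, non-edge degrees, second largest neighborhoods, and largest part, separately for the two cases. Our new step, Lemma~\ref{lem:misplaced}, makes all of this unnecessary. It moves weight from the edges that serve the assigned role to the edges that serve the other role. The total weight does not increase, while the weight of each offending copy grows exponentially in the minimum degree. This works at every vertex of every coloring.

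The finite form of the bound also makes it easy to treat smaller cliques.

\begin{theorem}\label{thm:main2}
The conclusions of Theorem~\ref{thm:main1} hold for every rainbow clique on $k\ge6$ vertices.
\end{theorem}

As noted in~\cite{CMM}, the case $k=5$ follows from~\cite{BHLP}. Of the values $k\in\{4,6,7,8,9,10\}$ left open in~\cite{CMM}, only $k=4$ remains, and we do not settle it.

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main1}, and hence of Theorem~\ref{thm:CMM}. Section~\ref{sec:small} is needed only for Theorem~\ref{thm:main2}.

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:main}

\subsection{Setup}\label{sec:setup}

Let $R$ have vertex set $[k]=\{1,\dots,k\}$ and minimum degree $\delta$. Name the colors so that $\chi_R(ij)=\{i,j\}$ if $ij$ is an edge of $R$, and put $\chi_R(ij)=\emptyset$ otherwise. A host graph $H$ is given by a function $\chi$ from its pairs of vertices to $E(R)\cup\{\emptyset\}$, since deleting edges of any other color destroys no copy of $R$.

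A \emph{copy} of $R$ is an injection $\phi:[k]\to V(H)$ with $\chi(\phi(i)\phi(j))=\chi_R(ij)$ for all $i\ne j$. We say that $\phi(i)$ has \emph{role} $i$. As $\delta\ge2$, the colors at a vertex of a copy determine its role, so there are exactly $I(R,H)$ copies.

Write $f(n)=(n^k-n)/(k^k-k)$. We prove by induction on $n=|V(H)|$ that $I(R,H)\le f(n)$; the last sentence of the theorem then follows from (\ref{eqn:lower}). There are no copies if $n<k$, so let $n\ge k$. Set
\[
\lambda:=\frac{2n^{k-2}}{k^k},\qquad
q:=\begin{cases}k-2&\text{in case (a)},\\ 1&\text{in case (b)}.\end{cases}
\]

For $x\in V(H)$ and $i\in[k]$, let $s_i(x)$ be the number of vertices $v\neq x$ with $i\in\chi(xv)$. Choose $r(x)\in[k]$ to be an index $i$ maximizing $s_i(x)$. A vertex $x$ of a copy is \emph{misplaced} in that copy if its role is not $r(x)$.

\subsection{A weighted partitioning argument}

We begin with a weighted version of the partitioning bound in~\cite[Section 3.2]{CMM}. Counting one vertex at a time in this way goes back to~\cite{PG}. For a clique, the lemma is just the AMGM inequality.

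\begin{lemma}\label{lem:partition}
Let $\emptyset\ne S\subsetneq[k]$, let $t=k-|S|$, and fix $\psi:S\to V(H)$. If $w:V(H)\to[0,\infty)$ has total weight $W$, then
\[ \sum_{\phi}\ \prod_{\ell\notin S}w(\phi(\ell))\le\paren{\frac Wt}^t, \]
where the sum is over the copies $\phi$ that extend $\psi$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=1$ being clear. Let $t\ge2$. Since $R$ is connected, it has an edge $ij$ with $i\in S$ and $j\notin S$. Let $U$ be the set of vertices joined to $\psi(i)$ in color $\{i,j\}$, and let $w(U)$ be its weight. A copy extending $\psi$ sends $j$ into $U$ and sends no other vertex into $U$. For each choice of $\phi(j)\in U$, apply the induction hypothesis to $S\cup\{j\}$ with the weights on $U$ set to zero. This bounds the sum by
\[ w(U)\paren{\frac{W-w(U)}{t-1}}^{t-1}, \]
which is at most $(W/t)^t$ by the AMGM inequality.
\end{proof}

\subsection{Misplaced vertices}

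\begin{lemma}\label{lem:misplaced}
Let $x,y\in V(H)$ and $i,j\in[k]$ with $x\ne y$, $i\ne j$, and $i\ne r(x)$. At most $2^{5-\delta}(n/k)^{k-2}$ copies $\phi$ have $\phi(i)=x$ and $\phi(j)=y$.
\end{lemma}

\begin{proof}
Let $m=r(x)$. Put $w(x)=0$, and for $v\ne x$ put
\[ w(v):=1+\mathbf 1[\,i\in\chi(xv)\,]-\mathbf 1[\,m\in\chi(xv)\,]. \]
These weights are nonnegative, and their total is $n-1+s_i(x)-s_m(x)\le n$ by the choice of $m$.

Let $\phi$ be one of the copies in question and let $\ell\ne i,j$. Since $\chi(x\phi(\ell))=\chi_R(i\ell)$, the weight of $\phi(\ell)$ is $2$ if $\ell$ is a neighbor of $i$ other than $m$, and is $1$ otherwise. Hence $\prod_{\ell\ne i,j}w(\phi(\ell))\ge2^{\delta-2}$. By Lemma~\ref{lem:partition} with $S=\{i,j\}$, the number of such copies is at most $2^{2-\delta}(n/(k-2))^{k-2}$. Finally, $(k/(k-2))^{k-2}<e^2<8$.
\end{proof}

For distinct $x,y\in V(H)$, let $M(x,y)$ count the copies that contain both vertices and in which at least one of the two is misplaced. For each choice of roles for $x$ and $y$, Lemma~\ref{lem:misplaced} shows that at most $2^{5-\delta}(n/k)^{k-2}=2^{4-\delta}k^2\lambda$ copies contribute to $M(x,y)$.

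In case (a), the color $\chi(xy)$ allows at most two choices of roles, and $\delta=k-1$. Thus $M(x,y)\le2^{6-k}k^2\lambda$, which is at most $(k-2)\lambda$ for $k\ge10$. In case (b), there are at most $k^2$ choices, so $M(x,y)\le2^{-\delta}(2k)^4\lambda\le\lambda$. In both cases,
\begin{equation}\label{eqn:pair}
M(x,y)\le q\lambda\qquad\text{for all }x\ne y.
\end{equation}

\subsection{Counting the copies of $R$ in $H$}\label{sec:counting}

Suppose first that $r$ is constant. Then each copy has $k-1$ misplaced vertices, so it contributes to $M(x,y)$ for all of its $\binom k2\ge q$ pairs. By (\ref{eqn:pair}),
\[ I(R,H)\le\lambda\binom n2=\frac{n^k-n^{k-1}}{k^k}\le f(n). \]

We may therefore assume that each part $V_i:=r^{-1}(i)$ has size $n_i<n$. Set
\[ P:=\sum_{i<j}n_in_j>0,\qquad Q:=f(n)-\sum_if(n_i)=\frac{n^k-\sum_in_i^k}{k^k-k}. \]
We need two lower bounds on $Q$:
\begin{equation}\label{eqn:Q}
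Q\ge\prod_in_i\qquad\text{and}\qquad Q\ge\lambda P.
\end{equation}
For the first, expand $(\sum_in_i)^k-\sum_in_i^k$ as a sum of $k^k-k$ monomials. By symmetry their geometric mean is $\prod_in_i$, so the AMGM inequality applies. The second holds because $n^k-\sum_in_i^k\ge n^{k-2}(n^2-\sum_in_i^2)=2n^{k-2}P$.

For $i<j$, let $D_{ij}$ consist of the pairs $xy$ with $x\in V_i$, $y\in V_j$, and $\chi(xy)\ne\chi_R(ij)$. Let $D$ be the union of these sets, and call its members \emph{wrong pairs}. Call a copy \emph{internal} if it lies inside one part, \emph{good} if it has no misplaced vertex, and \emph{bad} if it is neither. By induction there are at most $\sum_if(n_i)$ internal copies. It remains to show that the numbers $h_g$ and $h_b$ of good and bad copies satisfy $h_g+h_b\le Q$.

A good copy has one vertex in each part and no wrong pair. So for all $i<j$,
\[ h_g\le(n_in_j-|D_{ij}|)\prod_{\ell\ne i,j}n_\ell. \]
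Multiplying by $n_in_j$, summing over $i<j$, and using (\ref{eqn:Q}), we obtain
\begin{equation}\label{eqn:good}
h_g\le\frac{P-|D|}{P}\prod_\ell n_\ell\le\paren{1-\frac{|D|}{P}}Q.
\end{equation}

\begin{claim}\label{claim:bad}
Every bad copy contains at least $q$ wrong pairs.
\end{claim}

\begin{proof}
Suppose first that the bad copy $\phi$ has one vertex in each part, and let $x=\phi(i)$ be misplaced. If $j\ne r(x)$ is a neighbor of $i$ in $R$, then the color $\{i,j\}$ of $x\phi(j)$ is nonempty and does not contain $r(x)$, so this pair is wrong. This gives at least $\delta-1\ge q$ wrong pairs.

Otherwise, some part meets the copy in a set $A$ with $2\le|A|\le k-1$. For a vertex $y\notin A$ of the copy, all pairs from $y$ to $A$ that are not wrong have the same color. In case (a), the $|A|$ pairs from $y$ to $A$ have distinct colors, so the copy has at least $(|A|-1)(k-|A|)\ge k-2$ wrong pairs. In case (b), connectivity lets us choose $y$ with an edge to $A$. The color of this edge differs from that of every other pair from $y$ to $A$, so at least one pair is wrong.
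\end{proof}

If a copy contains a wrong pair $xy$, then $x$ or $y$ is misplaced in it. Hence Claim~\ref{claim:bad}, (\ref{eqn:pair}), and (\ref{eqn:Q}) give
\begin{equation}\label{eqn:bad}
h_b\le\frac1q\sum_{xy\in D}M(x,y)\le\lambda|D|\le\frac{|D|}{P}\,Q.
\end{equation}
Adding (\ref{eqn:good}) and (\ref{eqn:bad}) yields $h_g+h_b\le Q$, and Theorem~\ref{thm:main1} follows.\qed

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:small}

Let $R$ be a rainbow clique on $k\ge6$ vertices. We run the same induction with $q=k-2$. The hypothesis $k\ge10$ was used only to obtain (\ref{eqn:pair}), and a pair of vertices has at most two choices of roles. So it is enough to prove the following substitute for Lemma~\ref{lem:misplaced}. Like the corresponding estimates in~\cite{MR,CMM}, it starts from a lower bound on the number of copies at each vertex.

\begin{lemma}\label{lem:small}
Suppose that $I(R,H)>f(n)$ and $I(R,n-1)\le f(n-1)$. For $x,y,i,j$ as in Lemma~\ref{lem:misplaced}, at most $(k-2)n^{k-2}/k^k=q\lambda/2$ copies $\phi$ have $\phi(i)=x$ and $\phi(j)=y$.
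\end{lemma}

\begin{proof}
Let $p_{ab}$ be the proportion of the $n-1$ pairs at $x$ that have color $\{a,b\}$, so $\sum_{a<b}p_{ab}\le1$. Put $\pi_a=\prod_{b\ne a}p_{ab}$. At most $\pi_a(n-1)^{k-1}$ copies use $x$ in role $a$. On the other hand, the number of copies containing $x$ exceeds $f(n)-f(n-1)\ge k(n-1)^{k-1}/k^k$. Therefore
\begin{equation}\label{eqn:degree}
\sum_a\pi_a\ge k^{1-k}.
\end{equation}

We first show that the term of $m=r(x)$ dominates this sum. The numbers $\sigma_a=\sum_{b\ne a}p_{ab}$ have sum at most $2$, and $\sigma:=\sigma_m$ is the largest of them. Since $\pi_a\le(\sigma_a/(k-1))^{k-1}$, inequality (\ref{eqn:degree}) gives $2\sigma^{k-2}\ge(1-1/k)^{k-1}$. This forces $\sigma\ge2/3$, because $2(2/3)^4<(5/6)^5$ for $k=6$, and $2(2/3)^{k-2}<1/e<(1-1/k)^{k-1}$ for $k\ge7$. The colors avoiding $m$ have total proportion at most $1-\sigma$, and $\sigma(1-\sigma)^{k-2}$ decreases on $[2/3,1]$. Hence
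\[
\sum_{a\ne m}\pi_a\le\sum_{a\ne m}p_{am}\paren{\frac{1-\sigma}{k-2}}^{k-2}
\le\frac23\paren{\frac1{3(k-2)}}^{k-2}\le\frac14\,k^{1-k}.
\]
The last step is an equality for $k=6$. For $k\ge7$ it follows from $(k/(k-2))^{k-2}<8$ and $16k/3^{k-1}<1/4$. By (\ref{eqn:degree}), we conclude that $\pi_m\ge\frac34k^{1-k}$.

The number of copies in the lemma is at most $\tau n^{k-2}$, where $\tau=\prod_{\ell\ne i,j}p_{i\ell}$. Consider $\pi_m^2\tau$, a monomial of degree $3k-4$ in the $p_{ab}$. If $j\ne m$, it has one exponent equal to $3$ and $k-2$ exponents equal to $2$. If $j=m$, it has $k-1$ exponents equal to $2$. All other exponents are at most $1$. In either case, the weighted AMGM inequality and $3k-4\ge7k/3$ give
\[ \pi_m^2\tau\le\frac{27\cdot4^{k-2}}{(3k-4)^{3k-4}}\le27\cdot4^{k-2}\paren{\frac3{7k}}^{3k-4}. \]
Together with the lower bound on $\pi_m$, this yields
\[ k^k\tau\le3\cdot4^kk^2\paren{\frac37}^{3k-4}. \]
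The right side is less than $4$ at $k=6$, since $3\cdot4^6\cdot6^2=442368$ and $(7/3)^{14}>141000$. When $k$ increases by one, it is multiplied by at most $4(7/6)^2(3/7)^3<1$. Thus $k^k\tau<4\le k-2$, as required.
\end{proof}

If the induction step failed for some $H$, then Lemma~\ref{lem:small} would give (\ref{eqn:pair}), and Section~\ref{sec:counting} would give $I(R,H)\le f(n)$, a contradiction. This proves Theorem~\ref{thm:main2}.\qed

\end{document}
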